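\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ov}{\overline}
\newcommand{\cov}{\widetilde{\Sigma}}

\begin{document}
\title{A Goldberg--Seymour Theorem for Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the chromatic index of a signed multigraph is determined, up to an additive constant, by its maximum degree $\Delta$ and the density $\omega$ of its antibalanced subgraphs of odd order. Precisely, $\max\{\Delta,\omega\}\leq\chi'\leq\max\{\Delta+8,\omega\}$, so that $\chi'=\omega$ whenever $\chi'>\Delta+8$. The best earlier bounds, the signed versions of the theorems of Vizing and Shannon, can exceed the chromatic index by a constant fraction of $\Delta$. We conjecture that $8$ can be replaced by $1$.
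\end{abstract}
\maketitle

\section{Introduction}

A \emph{signed graph}, as introduced by Harary \cite{harary}, is a graph whose edges are labeled positive or negative. A theory of edge coloring for signed graphs was developed by Behr \cite{behr} and independently by Zhang, Lu, Luo, Ye, and Zhang \cite{zhang}. It reduces to ordinary edge coloring when all edges are negative. Behr's main theorem extends Vizing's Theorem \cite{vz}: the chromatic index $\chi'$ of a signed simple graph is at most $\Delta+1$.

Two general bounds are known when parallel edges are allowed. Steffen and Wolf \cite{sw} proved that $\chi'\leq\lfloor 3\Delta/2\rfloor$. Recently Lu, Zhao, and Zhang \cite{lzz} extended Behr's theorem to $\chi'\leq\Delta+\mu$, where $\mu$ is the maximum multiplicity. Both bounds are attained, but for a given signed graph both may be far from the truth. For ordinary multigraphs there is a much better answer. Goldberg \cite{goldberg} and Seymour \cite{seymour} conjectured, and Chen, Jing, and Zang \cite{cjz} proved, that the only reason to need more than $\Delta+1$ colors is an odd set of vertices that spans too many edges.

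In this paper we prove a theorem of this kind for signed graphs. The obstruction is now an \emph{antibalanced} subgraph of odd order with too many edges, and it gives a lower bound $\omega(\Sigma)$ that we call the density. We will show that every signed multigraph $\Sigma$ satisfies
$$\max\{\Delta(\Sigma),\omega(\Sigma)\}\leq\chi'(\Sigma)\leq\max\{\Delta(\Sigma)+8,\omega(\Sigma)\}$$
(Theorem \ref{main}). Thus the error is at most $8$ for every signature and every multiplicity, and there is no error at all when the density is large. We believe that $\Delta+1$ is the correct first term of the upper bound, but we have not been able to prove this. In particular, $\Delta+\mu$ remains the better estimate when $\mu\leq 6$.

The proofs in \cite{behr} and \cite{lzz} use fans and signed Kempe chains. Ours uses the ordinary Goldberg--Seymour Theorem as a tool. We pass to a double cover and choose one of the two lifts of each edge, in such a way that the chosen edges have about half of the degree and half of the density. The choice is made by an exchange argument modeled on Edmonds' matroid partition algorithm \cite{edmonds}. The main difficulty is that many exchanges might take place at the same vertex, and we overcome it with a parity argument that confines them to two matchings. As in \cite{behr}, the color $0$ is treated separately at the end.

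\section{Graphs and Signed Graphs}
\subsection{Graphs}

All graphs are finite and loopless, and \emph{parallel edges are allowed}. We write $e{:}vw$ for an edge with endpoints $v$ and $w$. A \emph{circle} is a connected $2$-regular subgraph; it may have length $2$.

Let $X$ and $Y$ be sets of vertices of a graph $\Gamma$. We call $X$ \emph{odd} or \emph{even} according to the parity of $|X|$. An edge lies \emph{inside} $X$ if both of its endpoints belong to $X$. We write $m(X)$ for the number of edges inside $X$ and $d(X)$ for the number of edges with exactly one endpoint in $X$. For disjoint $X$ and $Y$, the number of edges between them is $d(X,Y)$.

The \emph{density} $\omega(\Gamma)$ is the least integer $n\geq0$ such that $2m(X)\leq n(|X|-1)$ for every odd set $X$. A matching has at most $(|X|-1)/2$ edges inside an odd set $X$, so $\chi'(\Gamma)\geq\omega(\Gamma)$. The following theorem is the only deep result on which our main theorem depends. It was proved in \cite{cjz}; see \cite{chyz} for a shorter proof.

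\begin{thm}[Goldberg--Seymour Theorem]\label{gs}
Every graph $\Gamma$ satisfies $\chi'(\Gamma)\leq\max\{\Delta(\Gamma)+1,\omega(\Gamma)\}$.
\end{thm}

It is convenient to measure density with the function
$$s_n(X)=n|X|-2m(X)=\sum_{v\in X}(n-d(v))+d(X).$$
Thus $\omega(\Gamma)\leq n$ if and only if $s_n(X)\geq n$ for every odd $X$. Counting the contribution of each vertex and edge gives the standard relations
\begin{align}
s_n(X)+s_n(Y)&=s_n(X\cap Y)+s_n(X\cup Y)+2d(X{\setminus}Y,Y{\setminus}X),\label{sub}\\
s_n(X)+s_n(Y)&\geq s_n(X{\setminus}Y)+s_n(Y{\setminus}X)+2\sum_{v\in X\cap Y}(n-d(v)).\label{posi}
\end{align}

\subsection{Signed Graphs}

A signed graph $\Sigma$ consists of an underlying graph $|\Sigma|$ and a function $\sigma$ that gives each edge a sign $+$ or $-$. The sign of a circle is the product of the signs of its edges. \emph{Switching} by a function $\eta:V(\Sigma)\to\{+,-\}$ replaces the sign of each edge $e{:}vw$ with $\eta(v)\sigma(e)\eta(w)$. A signed graph is \emph{antibalanced} if its even circles are positive and its odd circles are negative. Equivalently, some switching makes all of its edges negative \cite{zaslav}.

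\begin{defn}
The \emph{density} $\omega(\Sigma)$ is the least integer $n\geq0$ such that $2|E(\Theta)|\leq n(|V(\Theta)|-1)$ for every antibalanced subgraph $\Theta$ of odd order.
\end{defn}

Here $\Theta$ need not be an induced subgraph. Notice that $\omega(\Sigma)\leq\omega(|\Sigma|)$, with equality when $\Sigma$ is all negative.

\section{Edge Colorings}

We use the definition from \cite{behr}. The color sets are $M_{2k}=\{\pm1,\ldots,\pm k\}$ and $M_{2k+1}=M_{2k}\cup\{0\}$. A \emph{proper $n$-coloring} of $\Sigma$ gives a color $\gamma(v,e)\in M_n$ to each incidence of a vertex $v$ with an edge $e$. The colors at each vertex must be distinct, and each edge $e{:}vw$ must satisfy $\gamma(v,e)=-\sigma(e)\gamma(w,e)$. The \emph{chromatic index} $\chi'(\Sigma)$ is the least $n$ for which such a coloring exists. A coloring is \emph{zero-free} if it does not use $0$, and a color is \emph{absent} at a vertex if it does not appear there.

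\subsection{Symmetric Graphs}

In this section we trade the signs for a symmetry.

\begin{defn}
A \emph{symmetric graph} is a graph $\Gamma$ together with an automorphism $x\mapsto\ov{x}$ of order two that moves every vertex and every edge. We call $\ov{x}$ the \emph{mirror} of $x$, and we use the same notation for sets and subgraphs. A \emph{symmetric $n$-coloring} is an ordinary proper edge coloring $\gamma:E(\Gamma)\to M_n$ such that $\gamma(\ov{e})=-\gamma(e)$ for every edge $e$.
\end{defn}

We permit edges between $v$ and $\ov{v}$, since they will arise when we contract. Notice that a vertex set equal to its own mirror is even.

\begin{lem}\label{oneside}
Let $X$ be an odd set in a symmetric graph $\Gamma$, and let $n\geq\Delta(\Gamma)$. Then $X{\setminus}\ov{X}$ is odd, is disjoint from its mirror, and satisfies $s_n(X{\setminus}\ov{X})\leq s_n(X)$.
\begin{proof}
The set $X\cap\ov{X}$ is even, so $X{\setminus}\ov{X}$ is odd. Its mirror is $\ov{X}{\setminus}X$. Apply \eqref{posi} with $Y=\ov{X}$.
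\end{proof}
\end{lem}

The \emph{cover} $\cov$ of a signed graph $\Sigma$ has vertex set $V(\Sigma)\times\{+,-\}$. Each edge $e{:}vw$ of $\Sigma$ has two lifts, joining $(v,\epsilon)$ to $(w,-\sigma(e)\epsilon)$ for $\epsilon\in\{+,-\}$. This is the usual signed covering graph \cite{zaslav} of the negation of $\Sigma$. Negating the second coordinate makes $\cov$ a symmetric graph, and $\Delta(\cov)=\Delta(\Sigma)$.

\begin{lem}\label{cover}
Let $\Sigma$ be a signed graph.
\begin{enumerate}
\item $\Sigma$ has a proper $n$-coloring if and only if $\cov$ has a symmetric $n$-coloring.
\item $\omega(\Sigma)\leq\omega(\cov)\leq\max\{\Delta(\Sigma),\omega(\Sigma)\}$.
\end{enumerate}
\begin{proof}
Give the lift of $e$ at $(v,\epsilon)$ the color $\epsilon\gamma(v,e)$. The condition $\gamma(v,e)=-\sigma(e)\gamma(w,e)$ says exactly that both endpoints of a lift assign it the same color. This correspondence proves the first statement.

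A set $X$ that is disjoint from its mirror has the form $\{(v,\eta(v)):v\in U\}$. The edges inside $X$ correspond bijectively to the edges of $\Sigma$ inside $U$ that are negative after switching by $\eta$. These form an antibalanced subgraph, and every antibalanced subgraph with vertex set $U$ is contained in one of this form. Hence $\omega(\Sigma)$ is the least $n\geq 0$ such that $s_n(X)\geq n$ for all odd $X$ disjoint from their mirrors. The second statement now follows from Lemma \ref{oneside}.
\end{proof}
\end{lem}

A \emph{half} of a symmetric graph is a spanning subgraph that contains exactly one edge from each pair $\{e,\ov{e}\}$. A half of $\cov$ is the same thing as an orientation of $\Sigma$, so the next lemma is a relative of the bidirected colorings in \cite[Section 5.2]{behr}.

\begin{lem}\label{half}
If a symmetric graph $\Gamma$ has a half $H$ with $\chi'(H)\leq k$, then $\Gamma$ has a symmetric $2k$-coloring.
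\begin{proof}
Color $H$ properly with $1,\ldots,k$, and give the mirror of each edge of $H$ the opposite color. The positive colors at a vertex $v$ are distinct because the coloring of $H$ is proper at $v$. The negative colors at $v$ are distinct because it is proper at $\ov{v}$.
\end{proof}
\end{lem}

\subsection{Magnitude Subgraphs}

Conversely, the positively colored edges of a zero-free symmetric coloring form a half. We will want this half to contain about half of the edges at each vertex. This can be arranged by the familiar device of alternating along Euler trails.

\begin{lem}\label{balance}
Let $\gamma$ be a zero-free symmetric coloring of $\Gamma$. By changing only the signs of the colors, we can obtain a symmetric coloring in which the numbers of positive and negative colors at each vertex differ by at most $2$.
\begin{proof}
For each $a>0$, the edges colored $\pm a$ form a subgraph whose components are alternating paths and circles. Let $P$ be a path component with at least one edge. Then $\ov{P}$ is also a component, and $\ov{P}\neq P$ because an involution of a path fixes a vertex or an edge. Negating the colors on both $P$ and $\ov{P}$ gives another symmetric coloring. We call this \emph{flipping} the pair $\{P,\ov{P}\}$.

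Let $\beta(v)$ be the number of positive colors at $v$ minus the number of negative colors, so that $\beta(\ov{v})=-\beta(v)$. Each path component with an endpoint at $v$ contributes $\pm1$ to $\beta(v)$, and all other components contribute $0$.

Form a graph $Q$ whose vertices are the pairs $\{v,\ov{v}\}$. For each pair $\{P,\ov{P}\}$, of any magnitude, add an edge joining the two pairs that contain the endpoints of $P$. This edge is not a loop, since $P$ and $\ov{P}$ are disjoint. Thus, if $\{P,\ov{P}\}$ is incident with $\{v,\ov{v}\}$, exactly one of $P$ and $\ov{P}$ ends at $v$, and flipping negates its contribution to $\beta(v)$.

By Euler's theorem, $E(Q)$ can be partitioned into trails so that each vertex occurs at most twice as the end of a trail. (We use one closed trail for an Eulerian component. In any other component we use trails that pair up the vertices of odd degree.) Walk along each trail. On passing through $\{v,\ov{v}\}$, flip the next pair if necessary so that its contribution to $\beta(v)$ cancels that of the previous pair. Afterwards only the ends of trails contribute, so $|\beta(v)|\leq2$ for all $v$.
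\end{proof}
\end{lem}

\section{The Goldberg--Seymour Theorem for Signed Graphs}

We can now state our main theorem.

\begin{thm}\label{main}
Every signed graph $\Sigma$, with $\Delta=\Delta(\Sigma)$, satisfies
$$\max\{\Delta,\omega(\Sigma)\}\leq\chi'(\Sigma)\leq\max\{2\lfloor\Delta/2\rfloor+8,\ \omega(\Sigma)\}.$$
\end{thm}

The first term on the right is $\Delta+7$ for odd $\Delta$ and $\Delta+8$ for even $\Delta$. Most of the work goes into a zero-free version (Theorem \ref{zerofree}), which we prove by adding one pair of edges at a time. We begin with the sets that can prevent us from adding an edge to a half.

\subsection{Tight Sets}

Fix $k$, and let $K$ be a graph with $\Delta(K)\leq k-1$ and $\omega(K)\leq k$. An odd set $X$ is \emph{tight} in $K$ if $m(X)=k(|X|-1)/2$, that is, if $s_k(X)=k$. Single vertices are tight. Since $k(|X|-1)/2$ is an integer, adding an edge to $K$ keeps the density at most $k$ unless the edge lies inside a tight set.

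The next lemma is the uncrossing argument behind the known fact that maximal tight sets are disjoint; see \cite[Lemma 2.1]{ccjqs}.

\begin{lem}\label{uncross}
If $X$ and $Y$ are intersecting tight sets in $K$, then $X\cap Y$ and $X\cup Y$ are tight, and no edge of $K$ joins $X{\setminus}Y$ to $Y{\setminus}X$.
\begin{proof}
If $X\cap Y$ were even, then $X{\setminus}Y$ and $Y{\setminus}X$ would be odd and \eqref{posi} would give $2k\geq2k+2$. So $X\cap Y$ and $X\cup Y$ are odd, and all three conclusions follow from \eqref{sub}.
\end{proof}
\end{lem}

\begin{lem}\label{colors}
Suppose $K$ is properly colored with $k$ colors and $X$ is tight. Then each color appears on exactly $(|X|-1)/2$ edges inside $X$. If $c$ is absent at $y\in X$, the edges colored $c$ inside $X$ form a perfect matching of $X{\setminus}y$. If moreover $X'\supseteq X$ is tight, the edges colored $c$ inside $X'{\setminus}X$ form a perfect matching of $X'{\setminus}X$.
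\begin{proof}
The $k(|X|-1)/2$ edges inside $X$ are divided among $k$ matchings, each of size at most $(|X|-1)/2$. This proves the first two statements. For the third, apply the second to both $X$ and $X'$.
\end{proof}
\end{lem}

\subsection{Exchanges}\label{exchanges}

Throughout this subsection we make the following assumptions.
\begin{itemize}
\item $\Gamma$ is a symmetric graph with $\omega(\Gamma)\leq2k$.
\item $H+e$ is a half of $\Gamma$ with maximum degree at most $k-3$, where $e\notin E(H)$.
\item $H$ is properly colored with $1,\ldots,k$. In particular, $\omega(H)\leq k$.
\end{itemize}
Tight sets are taken in $H$ unless we say otherwise. A \emph{$c$-edge} is an edge of $H$ colored $c$. Notice that some color is absent at every vertex.

An edge $g$ of $\Gamma$ that is not in $H$ is \emph{free} if it lies inside no tight set. If $g$ is not free, then by Lemma \ref{uncross} there is a unique smallest tight set containing both of its endpoints, which we call $T(g)$. To make room for $g$ we may remove an edge $f$ inside $T(g)$, but then we must find room for $\ov{f}$. This suggests the following definition.

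\begin{defn}
Let $F\subseteq E(H)$. The \emph{$F$-reachable} edges are defined recursively. The edge $e$ is $F$-reachable. If $g$ is $F$-reachable and not free, and $f\in F$ lies inside $T(g)$, then $\ov{f}$ is $F$-reachable.
\end{defn}

As in matroid partition \cite{edmonds}, a shortest sequence of exchanges can be carried out in full.

\begin{lem}\label{augment}
Suppose $F\subseteq E(H)$ has at most two edges at each vertex, and some $F$-reachable edge is free. Then $\Gamma$ has a half with maximum degree at most $k-1$ and density at most $k$.
\begin{proof}
Choose a shortest sequence $e=g_0,f_1,g_1,\ldots,f_p,g_p$ in which $g_p$ is free and, for $i\geq1$, the edge $f_i\in F$ lies inside $T(g_{i-1})$ and $g_i=\ov{f_i}$. Since the sequence is shortest, $f_i$ does not lie inside $T(g_j)$ when $j<i-1$. In particular the $f_i$ are distinct.

Put $H_p=H$ and $H_{i-1}=H_i+g_i-f_i$. Each $H_i+g_i$ is a subgraph of $H+e+\ov{F}$, so it has maximum degree at most $k-1$. We prove by downward induction on $i$ that:
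\begin{enumerate}[(a)]
\item $\omega(H_i)\leq k$;
\item $g_i$ lies inside no tight set of $H_i$;
\item $H_i$ and $H$ have the same edges inside $T(g_j)$ for every $j<i$.
\end{enumerate}
These statements hold for $i=p$. Suppose they hold for some $i\geq1$, and let $K=H_i+g_i$. By (a) and (b) we have $\omega(K)\leq k$, which gives (a) for $i-1$. By (b) and (c), the edge $g_i$ does not lie inside $T(g_j)$ for any $j<i$. Hence $K$ and $H$ have the same edges inside these sets. Since $f_i$ is not inside $T(g_j)$ for $j<i-1$, we obtain (c) for $i-1$.

Now suppose $g_{i-1}$ lies inside a set $X$ that is tight in $H_{i-1}=K-f_i$. Because $\omega(K)\leq k$, the edge $f_i$ is not inside $X$, and $X$ is tight in $K$. The set $T(g_{i-1})$ is also tight in $K$. By Lemma \ref{uncross}, $X\cap T(g_{i-1})$ is tight in $K$, and therefore in $H$. This set contains both endpoints of $g_{i-1}$, but it is smaller than $T(g_{i-1})$ since $f_i$ is not inside it. This contradiction gives (b) for $i-1$.

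The graph $H_0+e$ is obtained from $H+e$ by replacing each $f_i$ with its mirror, so it is a half. By (a) and (b) its density is at most $k$.
\end{proof}
\end{lem}

It remains to find a suitable $F$. The following lemma is the heart of the paper.

\begin{lem}\label{search}
There is a set $F\subseteq E(H)$, with at most two edges at each vertex, such that some $F$-reachable edge is free.
\begin{proof}
Suppose not. Then for each $F$ with at most two edges at each vertex, $T(g)$ is defined for every $F$-reachable $g$. The \emph{$F$-blocks} are the parts of the finest partition of $V(\Gamma)$ in which each of these sets $T(g)$ lies within one part. When $F$ grows, blocks can only merge.

A block with more than one vertex can be built by adding sets $T(g)$ one at a time, each meeting the union of the earlier ones. By Lemma \ref{uncross}, every block is therefore tight, and every edge of $H$ inside a block lies inside one of the sets $T(g)$. So, if $f\in F$ lies inside a block, then $\ov{f}$ is $F$-reachable and also lies inside a block. We will use this in the following form.
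\begin{quote}
$(*)$ If $f\in F$ lies inside an $F$-block and has one endpoint in the mirror of an $F$-block $Y$, then $f$ lies inside $\ov{Y}$.
\end{quote}

\medskip\noindent
\emph{Claim 1. If $N$ is a matching of $H$, no $N$-block meets its own mirror.}

Suppose $y$ and $\ov{y}$ lie in the same $N$-block. Let $c$ be absent at $y$, and let $F$ consist of $N$ and all the $c$-edges. Let $X$ be the $F$-block containing $y$ and $\ov{y}$, and put $W=X\cap\ov{X}$. By Lemma \ref{colors}, each vertex of $W{\setminus}y$ has a $c$-edge inside $X$. By $(*)$ this edge lies inside $W$. So $W{\setminus}y$ has a perfect matching and $W$ is odd. But $W$ is its own mirror, so it is even. This proves the claim.

\medskip
From now on we consider only matchings $N$ of $H$ in which every edge lies inside an $N$-block. We will enlarge them only by adding edges inside current blocks, which preserves this property. A vertex is \emph{exposed} if it is not covered by $N$. Since blocks are odd, each block contains an odd number of exposed vertices. For blocks $X$ and $Y$, let $t(X,Y)$ be the number of exposed vertices in $X\cap\ov{Y}$. By $(*)$, the other vertices of $X\cap\ov{Y}$ are matched in pairs by $N$. The sets $X\cap\ov{Y}$ and $Y\cap\ov{X}$ are mirrors and so have equal size. Therefore
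\begin{equation}\label{parity}
t(X,Y)\equiv t(Y,X)\pmod 2.
\end{equation}

Let $u$ be an endpoint of $e$. Choose a color $a$ absent at $u$ and a color $b$ absent at $\ov{u}$. Given $N$, let $A$ and $B$ be the $N$-blocks containing $u$ and $\ov{u}$. They are distinct by Claim 1. We say $N$ is \emph{anchored} if each of its edges lies inside $A$ or inside $B$, every exposed vertex of $A$ lies in $\ov{B}$, and every exposed vertex of $B$ lies in $\ov{A}$.

\medskip\noindent
\emph{Claim 2. An anchored matching exists.}

Start with the empty matching. For as long as possible, add an $a$-edge inside the current block of $u$ or a $b$-edge inside the current block of $\ov{u}$. These two blocks remain distinct by Claim 1, so we always have a matching. When we stop, Lemma \ref{colors} shows that the only exposed vertices in the two blocks are $u$ and $\ov{u}$. The matching is then anchored, which proves the claim.

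\medskip
Choose an anchored matching $N$ with $|A|+|B|$ as large as possible. Let $U_A$ and $U_B$ be the sets of exposed vertices of $A$ and $B$; both are odd.

Suppose $A=\ov{B}$. Since $A$ and $B$ are tight, each of $H$ and $\ov{H}$ has $k(|A|-1)/2$ edges inside $A$. The edge $e$ belongs to neither of these edge-disjoint graphs, and it lies inside $T(e)\subseteq A$. So $\Gamma$ has more than $k(|A|-1)$ edges inside $A$, contrary to $\omega(\Gamma)\leq2k$.

Hence $A{\setminus}\ov{B}$ or $B{\setminus}\ov{A}$ is nonempty. The rest of the argument is unchanged if we interchange $(u,a,A)$ with $(\ov{u},b,B)$, so we assume there is a vertex $y\in A{\setminus}\ov{B}$. Let $c$ be absent at $\ov{y}$. We will enlarge $N$ in two stages to an anchored matching with larger blocks. The letters $A$ and $B$ keep their present meaning, while $A'$, $B'$, and $D$ denote the current blocks of $u$, $\ov{u}$, and $\ov{y}$. Since $u,y\in A'$, Claim 1 shows that $A'$ always differs from both $B'$ and $D$. At the start we also have $D\neq B'$.

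\medskip\noindent
\emph{Stage 1.} While $D\neq B'$, add an $a$-edge inside $A'{\setminus}A$ or a $c$-edge inside $D$, one edge at a time. Each step gives a matching, because the edges of $N$ lie inside $A$ or $B$ and the three current blocks are distinct.

Suppose we run out of edges to add while $D\neq B'$. By Lemma \ref{colors}, the exposed vertices of $A'$ are those of $U_A$, and the only exposed vertex of $D$ is $\ov{y}$. Now $U_A\subseteq\ov{B}$ is disjoint from $\ov{D}$, so $t(A',D)=0$. On the other hand $\ov{y}\in\ov{A}$, so $t(D,A')=1$. This contradicts \eqref{parity}.

Therefore some step merges $D$ with $B'$. Let $D_0$ be the block of $\ov{y}$ just before that step. It is a tight set, it is disjoint from $B$, and it is now contained in $B'$. The only edges of our matching that meet $D_0$ are $c$-edges inside $D_0$. Add all the remaining $c$-edges inside $D_0$. The matching now consists of $N$, some $a$-edges inside $A'{\setminus}A$, and a perfect matching of $D_0{\setminus}\ov{y}$.

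\medskip\noindent
\emph{Stage 2.} For as long as possible, add an $a$-edge inside $A'{\setminus}A$ or a $b$-edge inside $B'{\setminus}(B\cup D_0)$. Again each step gives a matching. Call the final matching $N^*$, and let $A^*$ and $B^*$ be the final blocks of $u$ and $\ov{u}$. Every edge of $N^*$ lies inside one of them.

By Lemma \ref{colors}, the exposed vertices of $A^*$ are those of $U_A$, and they all lie in $\ov{B^*}$. The same lemma shows that the $b$-edges perfectly match $B^*{\setminus}B$, and that exactly $(|D_0|-1)/2$ of them lie inside $D_0$. So exactly one $b$-edge leaves $D_0$, and its other endpoint $x$ lies in $B^*{\setminus}(B\cup D_0)$. The set of exposed vertices of $B^*$ is therefore $U_B\cup\{\ov{y},x\}$.

Since $t(A^*,B^*)=|U_A|$ is odd, \eqref{parity} shows that $t(B^*,A^*)$ is odd. The even set $U_B\cup\{\ov{y}\}$ is contained in $\ov{A^*}$, so $x$ must lie in $\ov{A^*}$ as well. Thus $N^*$ is anchored. But $A^*\supseteq A$ and $B^*\supseteq B\cup D_0$, which contradicts the choice of $N$.
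\end{proof}
\end{lem}

\subsection{The Zero-free Theorem}

We now assemble these lemmas.

\begin{thm}\label{zerofree}
If $\Gamma$ is a symmetric graph with $\Delta(\Gamma)\leq2k-7$ and $\omega(\Gamma)\leq2k$, then $\Gamma$ has a symmetric $2k$-coloring.
\begin{proof}
We use induction on the number of edges, the edgeless case being trivial. Choose an edge $e$ and take a symmetric $2k$-coloring of $\Gamma-e-\ov{e}$. Give $e$ and $\ov{e}$ the new colors $k+1$ and $-(k+1)$, and apply Lemma \ref{balance} to the resulting coloring of $\Gamma$. Interchanging the names of $e$ and $\ov{e}$ if necessary, we may assume that $e$ still has color $k+1$.

Let $H$ be the spanning subgraph formed by the edges colored $1,\ldots,k$. Then $H+e$ is a half. Its degrees are at most $(\Delta(\Gamma)+2)/2\leq k-5/2$, and hence at most $k-3$. So the assumptions of Section \ref{exchanges} hold. By Lemmas \ref{search} and \ref{augment}, $\Gamma$ has a half with maximum degree at most $k-1$ and density at most $k$. This half has chromatic index at most $k$ by Theorem \ref{gs}, and Lemma \ref{half} completes the proof.
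\end{proof}
\end{thm}

\subsection{The Color Zero}

Theorem \ref{zerofree} uses an even number of colors, so it wastes one color when the density is large and odd. We recover that color by contracting along a minimum odd cut, a technique that is standard for ordinary graphs (see \cite{seymour}). The point is that the contracted set can be chosen disjoint from its mirror. Coloring its interior is then an ordinary problem, in which $0$ behaves like any other color.

\begin{lem}\label{contract}
Let $r<n$. Suppose every symmetric graph with maximum degree at most $r$ and density at most $r$ has a symmetric $n$-coloring. Then so does every symmetric graph $\Gamma$ with $\Delta(\Gamma)\leq r$ and $\omega(\Gamma)\leq n$.
\begin{proof}
We use induction on the number of vertices, and we may assume $\omega(\Gamma)>r$. Choose an odd set $S$ that minimizes $s_r(S)$. By Lemma \ref{oneside} we may take $S$ disjoint from $\ov{S}$. We have $d(S)\leq s_r(S)<r$, and $|S|\geq3$ because a single vertex has $s_r=r$.

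Let $R$ be an even set. Comparing $s_r(S)$ with $s_r(S{\setminus}R)$ and with $s_r(S\cup R)$ gives
\begin{align}
d(S{\setminus}R)&\geq d(S)&&\text{if }R\subseteq S,\label{inside}\\
\sum_{v\in R}(r-d(v))+d(S\cup R)&\geq d(S)&&\text{if }R\cap S=\emptyset.\label{outside}
\end{align}

Form an ordinary graph $\Gamma_1$ by identifying all vertices outside $S$ to one vertex $w$ and deleting loops. Then $\Delta(\Gamma_1)\leq r\leq n-1$. Subsets of $S$ have the same value of $s_n$ in $\Gamma_1$ as in $\Gamma$. For an odd set $R\cup\{w\}$ with $R\subseteq S$, the value in $\Gamma_1$ is
$$\sum_{v\in R}(n-d(v))+(n-d(S))+d(S{\setminus}R),$$
which is at least $n$ by \eqref{inside}. So $\omega(\Gamma_1)\leq n$. By Theorem \ref{gs}, $\Gamma_1$ has an ordinary proper coloring $\gamma_1$ with colors from $M_n$.

Form a symmetric graph $\Gamma_2$ from $\Gamma$ by identifying $S$ to a vertex $z$, identifying $\ov{S}$ to a vertex $\ov{z}$, and deleting loops. Then $\Delta(\Gamma_2)\leq r$. To check that $\omega(\Gamma_2)\leq n$, Lemma \ref{oneside} lets us consider only odd sets that are disjoint from their mirrors. Those that avoid $z$ and $\ov{z}$ have the same value of $s_n$ as in $\Gamma$. Up to mirroring, the others have the form $R\cup\{z\}$ with $R$ disjoint from $S\cup\ov{S}$. The value of such a set is
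$$\sum_{v\in R}(n-d(v))+(n-d(S))+d(S\cup R),$$
which is at least $n$ by \eqref{outside}. By induction, $\Gamma_2$ has a symmetric $n$-coloring $\gamma_2$.

The edges leaving $S$ all meet at $w$ in $\Gamma_1$ and at $z$ in $\Gamma_2$, so they have distinct colors in both colorings. Permute the colors of $\gamma_1$ so that it agrees with $\gamma_2$ on these edges. (The permutation need not respect opposite pairs.) Now give each edge $f$ inside $S$ the color $\gamma_1(f)$, give its mirror the color $-\gamma_1(f)$, and color all other edges according to $\gamma_2$. The result satisfies $\gamma(\ov{f})=-\gamma(f)$ for every edge $f$. It is proper at the vertices of $S$ because $\gamma_1$ is, at the vertices of $\ov{S}$ by symmetry, and elsewhere because $\gamma_2$ is.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
A symmetric coloring is in particular a proper coloring, so Lemma \ref{cover} gives $\chi'(\Sigma)\geq\chi'(\cov)\geq\max\{\Delta,\omega(\Sigma)\}$.

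For the upper bound, let $k=\lfloor\Delta/2\rfloor+4$ and $n=\max\{2k,\omega(\Sigma)\}$. Then $\Delta\leq2k-7$ and $M_{2k}\subseteq M_n$. By Theorem \ref{zerofree}, the hypothesis of Lemma \ref{contract} holds with $r=\Delta$. Lemma \ref{cover} gives $\omega(\cov)\leq n$. Hence $\cov$ has a symmetric $n$-coloring, and $\Sigma$ has a proper $n$-coloring.
\end{proof}

\section{Additional Topics}
\subsection{Some Consequences}

Any upper bound on the density now gives an upper bound on the chromatic index. Let $\mu_\pm(\Sigma)$ be the largest number of parallel edges that have the same sign, so that $\mu/2\leq\mu_\pm\leq\mu$. The last statement below is a signed analogue of Goldberg's bound in terms of odd girth \cite{goldberg2}.

\begin{cor}
Let $\Sigma$ be a signed graph with maximum degree $\Delta$.
\begin{enumerate}
\item If $\omega(\Sigma)\geq\Delta+8$, or if $\chi'(\Sigma)\geq\Delta+9$, then $\chi'(\Sigma)=\omega(\Sigma)$.
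\item $\chi'(\Sigma)\leq\chi'(|\Sigma|)+8$.
\item $\chi'(\Sigma)\leq\Delta+\max\{8,\mu_\pm(\Sigma)\}$.
\item If $g\geq3$ and $\Sigma$ has no negative circle of odd length less than $g$, then $\chi'(\Sigma)\leq\Delta+\max\{8,\lceil\Delta/(g-1)\rceil\}$.
\end{enumerate}
\begin{proof}
The first statement is immediate from Theorem \ref{main}. The second holds because both $\Delta$ and $\omega(\Sigma)$ are at most $\chi'(|\Sigma|)$. For the third, $\cov$ has maximum multiplicity $\mu_\pm$, so Vizing's bound for ordinary multigraphs \cite{vz} gives $\omega(\Sigma)\leq\chi'(\cov)\leq\Delta+\mu_\pm$.

For the fourth, let $\Theta$ be an antibalanced subgraph of odd order $p$. Its odd circles are negative. If $p<g$, then $\Theta$ is bipartite, and counting edges from the smaller side gives $2|E(\Theta)|\leq\Delta(p-1)$. If $p\geq g$, then $2|E(\Theta)|\leq\Delta p\leq\Delta(p-1)g/(g-1)$. Hence $\omega(\Sigma)\leq\Delta+\lceil\Delta/(g-1)\rceil$.
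\end{proof}
\end{cor}

A small example shows the size of the improvement over the earlier bounds.

\begin{exm}
Join each pair of three vertices by $q$ positive edges and $q$ negative edges. Then $\Delta=4q$ and $\mu=2q$, so the bounds of \cite{sw} and \cite{lzz} both give $\chi'\leq6q$. An antibalanced subgraph cannot contain parallel edges of opposite signs, so $\omega=3q$. Theorem \ref{main} gives $4q\leq\chi'\leq4q+8$.
\end{exm}

\subsection{The Additive Constant}

The constant in Theorem \ref{main} has three sources. Lemma \ref{balance} gives a half whose degrees may be as large as $\lfloor\Delta/2\rfloor+1$, the exchanges add up to $2$ to these degrees, and Theorem \ref{gs} requires one spare color. Each color used on the half costs two signed colors. We do not believe that any of this loss is needed beyond a single color.

\begin{cnj}[Signed Goldberg--Seymour Conjecture]\label{conj}
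Every signed graph $\Sigma$ satisfies $\chi'(\Sigma)\leq\max\{\Delta(\Sigma)+1,\omega(\Sigma)\}$.
\end{cnj}

A negative circle of even length has $\Delta=2$, $\omega\leq2$, and $\chi'=3$, so the $1$ cannot be dropped. The conjecture holds for antibalanced signed graphs by Theorem \ref{gs}, for simple ones by \cite{behr}, and for those with no negative circle by \cite{sw}. Theorem \ref{main} proves it whenever $\omega\geq\Delta+8$, and it misses by at most $7$ in all other cases. Together with \cite{lzz}, it shows that
$$\chi'(\Sigma)\leq\max\{\Delta(\Sigma)+\min\{\mu(\Sigma),8\},\ \omega(\Sigma)\}.$$

Finally, Lemma \ref{contract} with $r=n-1$ reduces Conjecture \ref{conj} to a statement that looks weaker: every symmetric graph with maximum degree and density at most $r$ has a symmetric $(r+1)$-coloring. Proving this statement remains an open problem.

\end{document}
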